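\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\textit{\boldmath #1}}}
\newcommand{\ogf}{\textsc{Optimal General Factor}}
\newcommand{\dist}{\operatorname{dist}}

\title{General Factors with Weights and Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{general factor} of a graph uses each edge some number of times so that every vertex receives a degree from its own prescribed set. Finding one is tractable when no set skips two consecutive values, and NP-hard in general. We give a strongly polynomial algorithm for finding a general factor of minimum weight throughout the tractable case. It allows real weights, edge capacities written in binary, and exponentially large degree sets, and on a graph with $n$ vertices it solves at most $2n^2+n+1$ weighted matching problems. Earlier algorithms were weakly polynomial or limited to special degree sets, and they assumed unit capacities. The analysis rests on a short, tight bound on how much two neighboring optimal solutions can differ. The same algorithm minimizes a linear or M-convex function over a jump system subject to such degree constraints, with no assumption of strong base orderability.
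\end{abstract}

\section{Introduction}

Many design problems ask how often to use each link of a network whose junctions accept only certain loads. In a perfect matching, every load is $1$. In the terminal backup problem~\cite{AK}, a relay stays idle, passes a connection along, or joins three terminals, so its load is $0$, $2$, or $3$. When one string is threaded through a collection of tubes~\cite{DKL}, the number of strands entering a junction must, among other things, be even and exceed a threshold.

Lov\'asz~\cite{Lovasz} proposed a common model for load constraints. Each vertex $v$ of a graph comes with a set $B_v$ of allowed degrees, and a \defn{general factor} is a choice of edges that gives every vertex an allowed degree. The problem is NP-hard if the sets may skip two consecutive values, as $\{0,3\}$ does~\cite{Lovasz,Cornuejols}. Following Seb\H{o}~\cite{Sebo}, we call a finite nonempty set of nonnegative integers a \defn{sponge} if successive members differ by at most $2$. Cornu\'ejols~\cite{Cornuejols} showed how to find a general factor in polynomial time when every $B_v$ is a sponge. Seb\H{o}~\cite{Sebo} gives a short algorithm that minimizes the total violation of the constraints by solving $(2n+1)n$ parity-constrained factor problems, and extends it to jump systems.

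Edge weights have proved harder to handle. Szab\'o~\cite{Szabo} conjectured that a factor of minimum weight can be found in polynomial time, and settled the case in which the values skipped by each set share a parity. Dudycz and Paluch~\cite{DP} proved the conjecture by local search and scaling, in $O(mn^6\log W)$ time for $m$ edges and integer weights up to $W$. Kobayashi~\cite{Kobayashi} simplified the local search analysis and extended it to strongly base orderable jump systems. Shao and \v{Z}ivn\'y~\cite{SZ} sought a strongly polynomial algorithm for real weights. They obtained $O(n^6)$ time when every set is an interval, a progression of difference $2$, or a translate of $\{0,1,3\}$ or $\{0,2,3\}$, leaving general sponges open. They also showed that only the first two kinds of sponge can be simulated by a matching gadget.

We solve the weighted problem for all sponges, and we let each edge be used up to a capacity given in binary. For unit capacities, one could remove the factor $\log W$ from~\cite{DP} by Diophantine preprocessing of the weights~\cite{FT}, at the price of a much larger polynomial. That does not help with capacities, because replacing an edge by parallel copies takes exponential space. We know of no earlier polynomial-time algorithm for the weighted, capacitated problem.

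Our plan resembles the one that Demaine, Kirkpatrick, and Lin~\cite{DKL} use for threading. They describe a solution by edge counts under local constraints, prove a worst-case bound that confines an optimal solution, and pass the confined problem to minimum-weight perfect matching. Their vertex gadget, in the tradition of Tutte~\cite{Tutte}, meets a mandatory load and admits any surplus in pairs. A sponge is a chain of constraints of exactly this kind, which we call \emph{runs}. Where their bound limits the counts, ours limits the number of runs that a solution must cross. The idea of trying a neighboring run at one vertex comes from~\cite{Cornuejols,Sebo,DP}, and the idea of keeping an exact optimum while changing one constraint at a time appears in~\cite{SZ}.

\paragraph{Our Results.}
We call the problem of finding a general factor of minimum weight \ogf.
\begin{itemize}
\item In Section~\ref{sec:formulation}, we split sponges into runs and recast the problem as a network of small pieces.
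\item In Section~\ref{sec:bounds}, we prove two tight bounds. Two adjacent solutions are at most two runs apart in total. And when the constraint at one vertex is tightened from an interval to a sponge, the optimum moves by at most one run in total at the other vertices, although its counts may change by exponentially large amounts.
\item In Section~\ref{sec:algorithm}, we solve \ogf\ with at most $2n^2+n+1$ matching computations. Apart from reading the input, the running time is $O(n^2m^2\log^2 m)$, and $O(n^2m^2\log m)$ for unit capacities.
\item In Section~\ref{sec:jump}, we obtain the same number of oracle calls for linear and M-convex objectives on arbitrary finite jump systems.
\end{itemize}

\section{Problem Formulation}\label{sec:formulation}

Let $G=(V,E)$ have $n$ vertices and $m$ edges. We allow loops and parallel edges but no isolated vertices. Each edge $e$ has an integer capacity $c_e\ge 0$ and a real weight $w_e$. If edge $e$ is used $x_e$ times, we call $x_e$ its \defn{count}. The \defn{degree} $d_x(v)$ is the sum of the counts at $v$, with loops taken twice.

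\begin{definition}[General Factor]
Given a family $B=(B_v)_{v\in V}$ of sponges, a \defn{$B$-factor} consists of integers $\{x_e\}_{e\in E}$ such that
\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=1.3cm]
\item $0\le x_e\le c_e$ for all $e\in E$; and
\item $d_x(v)\in B_v$ for all $v\in V$.
\end{enumerate}
It is \defn{optimal} if it minimizes $\sum_e w_ex_e$.
\end{definition}

\subsection{Splitting a Sponge into Runs}

List the members of a sponge $A$ in increasing order, and cut the list wherever two successive members differ by $1$. The parts are the \defn{runs} of $A$. For example, $\{0,2,3,5,7,8\}$ has runs $\{0,2\}$, $\{3,5,7\}$, and $\{8\}$, and an interval of integers is a sponge whose runs are singletons. Three facts follow from the definition:
\begin{enumerate}
\item Every run has the form $\{a,a+2,\dots,b\}$.
\item If a run ends at $b$, then the next run, if there is one, starts at $b+1$.
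\item An integer between $\min A$ and $\max A$ that is not in $A$ lies strictly between the ends of some run.
\end{enumerate}
Number the runs in order. For $k,k'\in A$, let $\dist_A(k,k')$ be the absolute difference between the numbers of their runs.

The input specifies each $B_v$ by the ends of its runs, written in binary. We write $K$ for the total number of runs. This encoding is never much longer than an explicit list, and it can be exponentially shorter.

\subsection{Networks of Short Functions}\label{sec:networks}

For the analysis only, we write all counts in unary. Let $S$ be a finite set and $f\colon 2^S\to\mathbb R\cup\{+\infty\}$. A \defn{tilt} of $f$ is a function $z\mapsto f(z)+\sum_{i\in z}\omega_i$ with $\omega\in\mathbb R^S$. Minimizers are always required to have finite value.

\begin{definition}
The function $f$ is \defn{short} if, whenever a tilt of $f$ has exactly two minimizers, they differ in at most two elements.
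\end{definition}

We use the following observation twice. If a sum of functions on disjoint ground sets has exactly two minimizers, then they differ on only one of the ground sets, and there they are the only two minimizers. Otherwise, mixing them would give a third minimizer.

Our first short function represents the graph. For each edge $e$, put $c_e$ disjoint pairs of elements into $S$, and assign the two elements of each pair to the two ends of $e$. Let $S_v$ be the set of elements assigned to $v$. If $z\subseteq S$ is a union of pairs, $x_e$ of which belong to edge $e$, set $f(z)=\sum_e w_ex_e$. Otherwise set $f(z)=+\infty$. Then $f$ is a sum of functions on two-element sets, so it is short. Every vector $x$ satisfying (F1) arises from some $z$, and $d_x(v)=|z\cap S_v|$.

From now on, a \defn{degree system} is any short function $f$ whose ground set is partitioned into sets $S_v$ for $v\in V$. We write $d_z(v)=|z\cap S_v|$. For a family $A=(A_v)_{v\in V}$ of sponges, an \defn{$A$-solution} is a set $z$ with $f(z)<\infty$ and $d_z(v)\in A_v$ for all $v$. It is optimal if it minimizes $f$.

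Our second short function represents a vertex. The \defn{counter} with sponge $A$ on a given ground set takes the value $0$ on subsets whose size lies in $A$, and $+\infty$ on all others.

\begin{lemma}\label{lem:counter}
If $z$ and $z'$ are the only two minimizers of a tilt of a counter with sponge $A$, then $|z\triangle z'|+\dist_A(|z|,|z'|)=2$. In particular, counters are short.
\end{lemma}

\begin{proof}
Suppose there are elements $i\in z\setminus z'$ and $j\in z'\setminus z$. The sets $z-i+j$ and $z'+i-j$ have the same sizes and the same total value as $z$ and $z'$, so both are minimizers. Hence $z-i+j=z'$, and the two terms are $2$ and $0$.

Otherwise we may assume $z\subset z'$. Suppose some $k\in A$ lies strictly between $|z|$ and $|z'|$. A uniformly random set $y$ of size $k$ with $z\subset y\subset z'$ contains all elements of $z'\setminus z$ with the same probability. Its expected value is therefore a convex combination of the values of $z$ and $z'$, so some such $y$ is a third minimizer, a contradiction. Thus $|z|$ and $|z'|$ are successive members of $A$. If they differ by $1$, they lie in neighboring runs. If they differ by $2$, they lie in the same run.
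\end{proof}

We now wire such functions together, as in an edge constraint satisfaction problem~\cite{KKR}.

\begin{definition}[Network]
A \defn{network} consists of finitely many short functions on disjoint ground sets, called \defn{pieces}, together with disjoint pairs of elements, called \defn{links}. Some of the pieces that are counters may be marked as \defn{tracked}. An element in no link is a \defn{port}. A \defn{state} is a set of elements on which every piece is finite and which contains both or neither element of each link.
\end{definition}

Two states are \defn{adjacent} if, among all states, they are the only two minimizers of some tilt of the sum of the pieces. The \defn{run distance} $\rho(z,z')$ between two states is the sum of $\dist_A(k,k')$ over the tracked counters, where $A$ is the sponge of the counter and $k,k'$ are the numbers of its elements in $z,z'$. Finally, define
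\[
\delta(z,z')=\rho(z,z')+\text{the number of ports in } z\triangle z'.
\]
Both $\rho$ and $\delta$ satisfy the triangle inequality.

\section{Worst-Case Bounds}\label{sec:bounds}

We first bound the distance between adjacent states (Section~\ref{sec:adjacent}). We then deduce how far an optimal solution can move when one constraint is tightened (Section~\ref{sec:tighten}).

\subsection{Distance between Adjacent States}\label{sec:adjacent}

\begin{theorem}\label{thm:adjacent}
In every network, adjacent states $z$ and $z'$ satisfy $\delta(z,z')\le 2$.
\end{theorem}

\begin{proof}
We use induction on the number of links. If there are none, then $z$ and $z'$ differ within a single piece, where they are the only two minimizers of a tilt. The bound follows from Lemma~\ref{lem:counter} if that piece is tracked, and from shortness if it is not.

Now let $\{i,j\}$ be a link of a network $N$. Deleting this link gives a network $N'$ in which $i$ and $j$ are ports. Let $\delta'$ denote the distance in $N'$. Sort the states of $N'$ into four classes $Z_{00},Z_{10},Z_{01},Z_{11}$, where the first index records whether the state contains $i$ and the second whether it contains $j$. The states of $N$ are those in $Z_{00}\cup Z_{11}$. Let $g$ be a tilt whose only minimizers on this union are $z$ and $z'$. We consider three cases.

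\begin{itemize}
\item \textbf{Case 1} ($z$ and $z'$ lie in the same class): Add large weights of suitable signs to $i$ and $j$, so that every minimizer in $N'$ lies in that class. Then $z$ and $z'$ are adjacent in $N'$, and $\delta(z,z')=\delta'(z,z')\le2$.

\item \textbf{Case 2} ($Z_{10}$ and $Z_{01}$ are empty): The two networks have the same states, so $z$ and $z'$ are adjacent in $N'$, and $\delta(z,z')\le\delta'(z,z')\le 2$.

\item \textbf{Case 3} (otherwise): By symmetry, assume $z\in Z_{00}$, $z'\in Z_{11}$, and $Z_{10}\ne\emptyset$. Then $z$ is the unique minimizer of $g$ on $Z_{00}$, and $z'$ is the unique minimizer on $Z_{11}$. A small generic tilt preserves both facts and also makes the minimizer $y$ on $Z_{10}$ unique.

Change the weight of $i$ so that $z$ and $y$ have equal values, and give $j$ a large positive weight. The only minimizers in $N'$ are now $z$ and $y$, so $\delta'(z,y)\le2$. Alternatively, change the weight of $j$ so that $y$ and $z'$ have equal values, and give $i$ a large negative weight. This shows $\delta'(y,z')\le 2$.

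Port $i$ contributes $1$ to $\delta'(z,y)$, and port $j$ contributes $1$ to $\delta'(y,z')$. Neither contributes to $\delta$. Applying the triangle inequality to the remaining terms gives
\[
\delta(z,z')\le\big(\delta'(z,y)-1\big)+\big(\delta'(y,z')-1\big)\le 2.\qedhere
\]
\end{itemize}
\end{proof}

To see what the theorem says about factors, take the function $f$ of a graph and link each $S_v$ to a tracked counter with sponge $B_v$. This network has no ports, and its adjacent states are the neighboring vertices of the convex hull of the states. Every suboptimal factor can therefore be improved within run distance $2$, which is the kind of statement that underlies the local search of~\cite{DP,Kobayashi}. The bound is attained by one edge of capacity $1$ whose ends both have sponge $\{0,1\}$. For our algorithm it is the ports that matter, because each port that changes uses up one of the two available units.

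\subsection{Tightening One Constraint}\label{sec:tighten}

Fix a degree system $f$, a vertex $u$, and a sponge $B_u$. Let $A$ be a family of sponges in which $A_u$ is the interval from $\min B_u$ to $\max B_u$. Let $A'$ be the same family with $A_u$ replaced by $B_u$. For two $A$-solutions, write
\[
\rho(z,z')=\sum_{v\ne u}\dist_{A_v}\big(d_z(v),d_{z'}(v)\big).
\]

\begin{theorem}\label{thm:tighten}
Let $x$ be an optimal $A$-solution with $d_x(u)\notin B_u$, and let $R=\{a,a+2,\dots,b\}$ be the run of $B_u$ with $a<d_x(u)<b$. If an $A'$-solution exists, then some optimal $A'$-solution $y$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d_y(u)\in R$ and $\rho(x,y)\le1$; or
\item $d_y(u)\in\{a-1,b+1\}$ and $\rho(x,y)=0$.
\end{enumerate}
\end{theorem}

Before giving the proof, we remove ties and build a network. Choose a tilt $g$ of $f$ with the following properties on the sets of finite value:
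\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=1.3cm]
\item $f(z)<f(z')$ implies $g(z)<g(z')$;
\item $x$ is the unique minimizer of $g$ among $A$-solutions; and
\item the values of $g$ are distinct, and no nonvertical line passes through three of the points $(d_z(u),g(z))$.
\end{enumerate}
For (P1) and (P2), add a tiny positive multiple of $|z\triangle x|$, which is a tilt up to a constant. For (P3), add a still smaller generic tilt. Each coincidence to be avoided confines this last tilt to a hyperplane, because three distinct $0/1$ vectors are never collinear. Let $y$ be the $A'$-solution that minimizes $g$. By (P1), it is optimal for $f$.

For an interval $[\ell,h]\subseteq A_u$, define the network $N(\ell,h)$ with these pieces:
\begin{itemize}
\item the function $f$;
\item for each $v\ne u$, a tracked counter with sponge $A_v$ on a copy of $S_v$; and
\item an untracked counter with sponge $\{h\}$ on a copy of $S_u$ together with a set $T$ of $h-\ell$ new elements.
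\end{itemize}
Link every element of $S$ to its copy, so that the ports are the elements of $T$. A state amounts to an $A$-solution $z$ with $\ell\le d_z(u)\le h$, together with a subset of $T$ of size $h-d_z(u)$. The run distance of the network is the function $\rho$ above. We will give the elements of $T$ distinct, arbitrarily small weights, so that each such $z$ has a unique cheapest extension to a state.

\begin{claim}\label{clm:inside}
If $d_y(u)\in R$, then $\rho(x,y)\le1$.
\end{claim}

\begin{proof}
Start from $N(a,b)$. Add an untracked counter on a copy of $T$ and one new element $p$, whose sponge consists of the even numbers from $0$ to $b-a+1$. Link $T$ to its copy. Now $p$ is the only port. A state extending $z$ contains $p$ exactly when $b-d_z(u)$ is odd, that is, when $d_z(u)\notin R$.

Use $g$ together with the small weights on $T$. By (P2), the unique cheapest state containing $p$ extends $x$. Every state avoiding $p$ extends an $A'$-solution, so the unique cheapest such state extends $y$. Choose the weight of $p$ to give these two states equal values. They are then adjacent, and Theorem~\ref{thm:adjacent} gives $\rho(x,y)+1\le2$.
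\end{proof}

For the remaining case, plot the point $(d_z(u),g(z))$ for every $A$-solution $z$ and form the lower convex hull. Call the $A$-solutions at its vertices \defn{corners}. By (P2), $x$ is a corner and is the lowest point of the hull.

\begin{claim}\label{clm:corners}
Consecutive corners $z$ and $z'$ satisfy $|d_z(u)-d_{z'}(u)|+\rho(z,z')\le2$.
\end{claim}

\begin{proof}
Let $\lambda$ be the slope of the hull between them. By (P3), $z$ and $z'$ are the only $A$-solutions that minimize $g(\cdot)-\lambda\, d_{(\cdot)}(u)$, and this function is a tilt of $f$. Pass to the network $N(\min B_u,\max B_u)$ and add the small weights on $T$. Because $d_z(u)\ne d_{z'}(u)$, a correspondingly small change of $\lambda$ restores the tie between the cheapest extensions of $z$ and $z'$, while all other states remain more expensive. These two extensions are therefore adjacent. They differ in at least $|d_z(u)-d_{z'}(u)|$ ports, so the claim follows from Theorem~\ref{thm:adjacent}.
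\end{proof}

\begin{claim}\label{clm:outside}
If $d_y(u)\notin R$, then $d_y(u)\in\{a-1,b+1\}$ and $\rho(x,y)=0$.
\end{claim}

\begin{proof}
Either $d_y(u)\ge b+1$ or $d_y(u)\le a-1$. The two cases are symmetric, so assume the first. Then $B_u$ has a run after $R$, and hence $b+1\in B_u$.

Start at $x$ and visit the corners from left to right, stopping at the first corner $z$ with $d_z(u)\in B_u$. The hull extends at least to degree $d_y(u)$. By Claim~\ref{clm:corners}, every step raises the degree of $u$ by $1$ or $2$. The starting degree is less than $b$ and has the parity of $b+1$. So either some step of length $1$ lands in $R$ and we stop there, or all steps have length $2$ and we stop at $b+1$. In both events $z$ exists and $d_z(u)\le b+1\le d_y(u)$.

The hull is increasing to the right of $x$, and the point of $y$ lies on or above it. Hence $g(z)\le g(y)$. Since $z$ is an $A'$-solution and the values of $g$ are distinct, $z=y$. We assumed $d_y(u)\notin R$, so all steps had length $2$ and $d_y(u)=b+1$. By Claim~\ref{clm:corners}, each of these steps has run distance $0$, and therefore $\rho(x,y)=0$.
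\end{proof}

Claims~\ref{clm:inside} and~\ref{clm:outside} together prove Theorem~\ref{thm:tighten}.

Both outcomes of the theorem occur, and neither allows a useful bound on the change in the counts. Take a single edge of weight $1$ and capacity $2L+1$, where $L\ge1$. Give one end the sponge $\{1,3,\dots,2L+1\}$ and the other end the sponge $\{0,2,\dots,2L\}\cup\{2L+1\}$. The only factor has count $2L+1$. If we relax the first sponge to an interval, the optimal count is $2$, and tightening gives outcome (i) with $\rho=1$. If we instead relax the second, the optimal count is $1$, and tightening gives outcome (ii).

\section{Strongly Polynomial Algorithm via Perfect Matching}\label{sec:algorithm}

Given a demand $q(v)$ at each vertex of a graph, a \defn{perfect $q$-matching} assigns nonnegative integer multiplicities to the edges so that each vertex $v$ has degree exactly $q(v)$. Equivalently, it is a perfect matching of the graph in which each $v$ is replaced by $q(v)$ copies. We use the following result, in which time counts arithmetic operations and comparisons.

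\begin{theorem}[Gabow~\cite{Gabow}]\label{thm:gabow}
In a graph with $N$ vertices, $M$ weighted edges, and total demand $Q$, one can find a perfect $q$-matching of minimum weight, or determine that there is none, in $O(\min\{Q,N\log N\}\,(M+N\log N))$ time.
\end{theorem}

We first handle constraints that a matching gadget can express, and then reduce general sponges to them.

\subsection{Runs and Intervals}\label{sec:simple}

Call a family $A$ \defn{simple} if each $A_v$ is a single run or an interval. Write $\ell_v=\min A_v$ and $h_v=\max A_v$. We treat a singleton as a run. The following construction is classical~\cite{Tutte,Cornuejols}; we include it for completeness.

First enlarge $G$ to a graph $G^+$ with demands. Every vertex $v\in V$ has demand $h_v$, and all new edges have weight $0$.
\begin{itemize}
\item If $A_v$ is a run, add a loop at $v$ of capacity $(h_v-\ell_v)/2$. This loop absorbs slack in pairs.
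\item If $A_v$ is an interval, join $v$ to a new vertex $s$ by an edge of capacity $h_v-\ell_v$.
\item Let $\sigma$ be the total capacity of the edges to $s$. Choose $q(s)\in\{\sigma,\sigma+1\}$ so that the total demand is even, and add a loop at $s$ of capacity $\lfloor q(s)/2\rfloor$.
\end{itemize}
Next form a graph $H$ without capacities. Replace each edge or loop $e=uv$ of $G^+$ by a path $u,e',e'',v$ through two new vertices, each of demand $c_e$. The edge $ue'$ has weight $w_e$, and the other two edges have weight $0$. As in~\cite{DKL}, the middle edge takes up the unused capacity.

\begin{lemma}\label{lem:gadget}
$G$ has an $A$-factor of weight $W$ if and only if $H$ has a perfect $q$-matching of weight $W$, and each can be computed from the other in $O(m)$ time.
\end{lemma}

\begin{proof}
The demands at $e'$ and $e''$ force the multiplicities along the path to be $x_e,\ c_e-x_e,\ x_e$ for some $0\le x_e\le c_e$. Perfect $q$-matchings of $H$ therefore correspond, with equal weights, to counts on $G^+$ that respect the capacities and meet all demands exactly.

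Given such counts, restrict them to $G$. A vertex with a run has degree $h_v-2j$ for some $0\le j\le (h_v-\ell_v)/2$. A vertex with an interval has degree $h_v-j$ for some $0\le j\le h_v-\ell_v$. So the restriction is an $A$-factor.

Conversely, given an $A$-factor $x$, place the slack $h_v-d_x(v)$ of each vertex on its new loop or on its edge to $s$. Let $\sigma_x\le\sigma$ be the total count on the edges to $s$. Because $\sum_v d_x(v)$ is even, we have $\sigma_x\equiv\sum_v h_v\equiv q(s)\pmod 2$. The loop at $s$ can thus supply the remaining demand $q(s)-\sigma_x\ge0$.
\end{proof}

\subsection{Finding an Optimal Factor}

Algorithm~\ref{alg:main} begins with every sponge relaxed to an interval. It then restores the sponges one at a time, keeping an exact optimum throughout.

\begin{algorithm}[ht]
\caption{Optimal General Factor}\label{alg:main}
\begin{enumerate}
\item For each $v$, let $A_v$ be the interval from $\min B_v$ to $\max B_v$. Compute an optimal $A$-factor $x$. If there is none, report that no $B$-factor exists and stop.
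\item For each vertex $u$ in turn:
\begin{enumerate}
\item If $d_x(u)\in B_u$, go to Step (e).
\item Let $R=\{a,\dots,b\}$ be the run of $B_u$ with $a<d_x(u)<b$. For each $v\ne u$, let $R_v$ be the run of $A_v$ containing $d_x(v)$. The \emph{base family} assigns $R$ to $u$ and $R_v$ to each $v\ne u$.
\item Compute an optimal factor for each of the following simple families:
\begin{itemize}
\item the base family;
\item the base family with one $R_v$ replaced by the previous or next run of $A_v$;
\item the base family with $R$ replaced by $\{k\}$, for $k\in\{a-1,b+1\}\cap B_u$.
\end{itemize}
\item If none of these families has a factor, report that no $B$-factor exists and stop. Otherwise let $x$ be the lightest factor found.
\item Set $A_u\leftarrow B_u$.
\end{enumerate}
\item Return $x$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} finds an optimal $B$-factor, or correctly reports that none exists, by solving at most $2n^2+n+1$ instances with simple families. It runs in $O(K+n^2m^2\log^2m)$ time, and in $O(K+n^2m^2\log m)$ time if all capacities are $1$.
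\end{theorem}

\begin{proof}
We show that $x$ is an optimal $A$-factor at the start of every iteration of Step~2 and at the end of the algorithm. Step~1 establishes this invariant. Since $B_v\subseteq A_v$ at all times, no $B$-factor exists if there is ever no $A$-factor.

Consider the iteration for $u$, and let $A'$ be the family after Step (e). Every $A'$-factor is an $A$-factor. So if $d_x(u)\in B_u$, then $x$ is already an optimal $A'$-factor.

Otherwise, every factor computed in Step (c) is an $A'$-factor. Suppose an $A'$-factor exists. Apply Theorem~\ref{thm:tighten} to the degree system of $G$ from Section~\ref{sec:networks}, using any set that represents $x$. The optimal $A'$-factor it provides satisfies one of the families in Step (c): one of the first two kinds in outcome (i), and one of the third kind in outcome (ii). Step (d) therefore selects an optimal $A'$-factor, and it reports failure only when none exists. After the last iteration, $A=B$.

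Each iteration considers at most $1+2(n-1)+2=2n+1$ families, and Step~1 considers one more. The time bounds are derived below.
\end{proof}

\subsubsection{Running-Time Analysis}

As a preprocessing step, delete from each $B_v$ all values larger than the greatest degree that the capacities allow at $v$. What remains is a sponge, unless it is empty, in which case no factor exists. This takes $O(K+m)$ time.

The runs of an interval are singletons and need not be stored. For every restored vertex, we keep a pointer to its current run, which moves by at most one position per iteration. We locate $d_x(u)$ within $B_u$ by scanning the runs of $B_u$ once. All bookkeeping thus takes $O(K+n^2m)$ time.

Because $n\le2m$, each graph $H$ has $O(m)$ vertices and edges. By Theorem~\ref{thm:gabow} and Lemma~\ref{lem:gadget}, each simple family is solved in $O(m^2\log^2m)$ time. If all capacities are $1$, the preprocessing ensures $\sum_v h_v\le2m$, so the total demand of $H$ is $O(m)$ and the time drops to $O(m^2\log m)$. Multiplying by $O(n^2)$ gives the stated bounds. Outside the matching computations, the weights are used only to evaluate and compare factors, and all demands are sums of input numbers up to halving and rounding. The algorithm is therefore strongly polynomial.

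\section{Extension to Jump Systems}\label{sec:jump}

Theorem~\ref{thm:tighten} holds for every degree system, so the algorithm is not tied to graphs. We apply it here to the setting of~\cite{Kobayashi,Sebo}.

For $x,y\in\mathbb Z^V$, a \defn{step from $x$ toward $y$} is a vector $s$, equal to plus or minus a unit vector, with $\|x+s-y\|_1<\|x-y\|_1$. A nonempty set $J\subseteq\mathbb Z^V$ is a \defn{jump system}~\cite{BC} if, for all $x,y\in J$ and every step $s$ from $x$ toward $y$, either $x+s\in J$ or there is a step $t$ from $x+s$ toward $y$ with $x+s+t\in J$. A function $\varphi\colon J\to\mathbb R$ is \defn{M-convex}~\cite{Murota} if, for all such $x$, $y$, and $s$, there is a step $t$ from $x+s$ toward $y$ such that $x+s+t$ and $y-s-t$ lie in $J$ and
\[
\varphi(x+s+t)+\varphi(y-s-t)\le\varphi(x)+\varphi(y).
\]

Let $J$ be a finite jump system, translated so that all coordinates are nonnegative. Choose disjoint sets $S_v$ with $|S_v|\ge x_v$ for all $x\in J$. For a subset $z$ of their union, let $d_z=(|z\cap S_v|)_{v\in V}$. Define $f(z)=\varphi(d_z)$ if $d_z\in J$, and $f(z)=+\infty$ otherwise.

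\begin{lemma}\label{lem:jump}
If $\varphi$ is linear or M-convex, then $f$ is short.
\end{lemma}

\begin{proof}
Let $z$ and $z'$ be the only two minimizers of a tilt. Suppose some $S_v$ contains elements $i\in z\setminus z'$ and $j\in z'\setminus z$. Exchanging $i$ and $j$ in both sets preserves $d_z$, $d_{z'}$, and the sum of the two values. Hence $z-i+j$ is a minimizer and equals $z'$.

We may therefore assume that, within each $S_v$, one of $z$ and $z'$ contains the other. Flipping an element $i\in z\triangle z'$ in $z$ is then a step from $d_z$ toward $d_{z'}$. Moreover, any further step toward $d_{z'}$ can be realized by flipping a second element $j\in z\triangle z'$.

If $\varphi$ is M-convex, take any $i\in z\triangle z'$, and let $j$ realize the step $t$ from the definition. Flipping $i$ and $j$ in both $z$ and $z'$ leaves the sum of the linear terms unchanged and does not increase the sum of the values of $\varphi$. Both new sets are thus minimizers, so $z\triangle\{i,j\}=z'$.

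If $\varphi$ is linear, the tilt has the form $\sum_{i\in z}\omega_i$ on the sets of finite value, up to a constant. Here we argue as in the greedy algorithm~\cite{BC}. Choose $i\in z\triangle z'$ with $|\omega_i|$ largest. Flipping $i$ lowers the sum by $|\omega_i|$ in one of the two sets, say in $z$. By the jump system axiom, either $z\triangle\{i\}$ or some $z\triangle\{i,j\}$ with $j\in z\triangle z'$ has finite value. Because $|\omega_j|\le|\omega_i|$, that set is a minimizer, so it equals $z'$.
\end{proof}

\begin{theorem}\label{thm:jump}
Let $J\subseteq\mathbb Z^V$ be a finite jump system with $|V|=n$, let $\varphi$ be linear or M-convex on $J$, and let $B$ be a family of sponges. Suppose an oracle minimizes $\varphi$ over $J\cap\prod_vA_v$, or reports that this set is empty, for any simple family $A$. Then at most $2n^2+n+1$ oracle calls suffice to minimize $\varphi$ over $J\cap\prod_vB_v$ or to determine that this set is empty. In all calls but the first, every $A_v$ is a run.
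\end{theorem}

\begin{proof}
By Lemma~\ref{lem:jump}, $f$ is a degree system. Its optimal $A$-solutions are the sets $z$ for which $d_z$ minimizes $\varphi$ over $J\cap\prod_vA_v$. Algorithm~\ref{alg:main} inspects only the degrees and the values of its solutions, so we can run it on the vectors $d_z$, with the oracle in place of Lemma~\ref{lem:gadget}. The proofs of correctness and of the number of calls in Theorem~\ref{thm:main} apply unchanged.
\end{proof}

Compared with~\cite{Kobayashi}, Theorem~\ref{thm:jump} does not require strong base orderability, and its number of oracle calls depends only on $n$. Compared with~\cite{Sebo}, it adds an objective function while making essentially the same number of calls.

\section{Future Work}

The matching problems within one iteration of Algorithm~\ref{alg:main} differ from a common base at a single vertex. Sharing dual solutions among them may save a factor of $n$ or more. It would be interesting to know whether \ogf\ can be solved with only polylogarithmically many matching computations.

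Theorem~\ref{thm:adjacent} allows any short function as a piece, including constraints that distinguish among the edges at a vertex. For such constraints, the natural analogue of a run need not be expressible by a matching gadget. Finding a substitute for Lemma~\ref{lem:gadget} would be a step toward the classification of weighted edge constraint satisfaction problems raised in~\cite{SZ}.

\end{document}
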